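# A short proof of the functional limit theorem for irregular SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ankirchner, Kruse and Urusov proved that random walks with a suitable state-dependent step size converge in law to the solution of $dM=\eta(M)\,dW$, where $\eta$ may be discontinuous. We give one short proof of all versions of their theorem. It rests on a single estimate for the exit time from an interval and needs no analysis of boundary behaviour. It also weakens the hypotheses: for bounded increments, the Engelbert–Schmidt conditions alone suffice.

## 1. Setting and results

### Setting

Let $I=(l,r)$ with $-\infty\le l<r\le\infty$. Let $\eta:\mathbb R\to\mathbb R$ be a Borel function satisfying the Engelbert–Schmidt conditions
$$\eta\neq0\text{ on }I,\qquad \eta^{-2}\in L^1_{\rm loc}(I),\qquad \eta=0\text{ off }I.$$
The equation
$$dM_t=\eta(M_t)\,dW_t,\qquad M_0=m\in I,$$
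has a weak solution that is unique in law. It is a continuous real-valued strong Markov process, and it is constant after its exit time $\zeta\le\infty$ from $I$ (see [7] and [9, §5.5]). We write $P_y$ for the law of the solution started at $y$. Apart from these facts, we use only textbook probability and Itô's formula for functions with an absolutely continuous derivative.

For $y\in I$ and $x\in\mathbb R$ put, with $1/0=\infty$,
$$q(y,x)=\int_y^x\!\int_y^u\frac{2}{\eta^2(z)}\,dz\,du=\int_{(x\wedge y,\;x\vee y)}\frac{2|x-z|}{\eta^2(z)}\,dz. \tag{1}$$
By Fatou's lemma, $q$ is jointly lower semicontinuous. The function $q(y,\cdot)$ is convex and vanishes only at $y$. For $y_0\in I$ we have
$$q(y,x)=q(y_0,x)-q(y_0,y)-q_x(y_0,y)(x-y).$$
So the interval $S=\{x:q(y,x)<\infty\}$ does not depend on $y$. It satisfies $I\subset S\subset[l,r]$, and $q(y,\cdot)$ is continuous on it. The same identity shows that, for each compact $K\subset I$,
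$$q(y,x)\le q(y_0,x)+C_{K,y_0}|x-y|,\qquad y\in K,\ x\in\mathbb R. \tag{2}$$

Let $X,X_1,X_2,\dots$ be i.i.d. and integrable, with mean zero and law $\mu\ne\delta_0$. Following [1], define
$$G_y(a)=E\,q(y,y+aX),\qquad a_N(y)=\sup\{a\ge0:G_y(a)\le 1/N\}\qquad(y\in I),$$
and put $a_N=0$ off $I$. The function $G_y$ is convex and left-continuous on $[0,\infty)$, and it vanishes only at $0$. Hence the supremum is finite and attained, and $a_N$ is Borel. The scaled random walk is
$$Y^N_0=m,\qquad Y^N_{k+1}=Y^N_k+a_N(Y^N_k)X_{k+1}.$$
Let $Z^N$ be the linear interpolation of $k/N\mapsto Y^N_k$. We write $Z^N\Rightarrow M$ for convergence in law in $C[0,\infty)$ with the locally uniform topology.

The walk never moves unless

**(F)** $G_{y_0}(c)<\infty$ for some $y_0\in I$ and some $c>0$.

This condition is automatic when $X$ is bounded.

### Previous results

**Theorem A** (Ankirchner, Kruse and Urusov [1, Theorems 3.1, 3.6, 3.7]). *Assume the standing hypotheses of [1, §2] and one of the following:*

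1. *$\eta$ and $1/\eta$ are bounded on $I$;*
2. *$\eta$ and $1/\eta$ are locally bounded on $I$, and $X$ is bounded;*
3. *$\eta$ and $1/\eta$ are bounded on $(l,y)$ for every $y\in I$, and $X$ is bounded above (or the mirror image of this condition).*

*Then $Z^N\Rightarrow M$.*

The standing hypotheses consist of an integrability condition, which implies (F), and conditions at the endpoints of $I$. For example, $\mu$ must have an atom at the bottom of its support if $M$ can reach $l$. Of these hypotheses we use only (F).

The proof in [1] embeds the walk in $M$ by the method of Ankirchner, Hobson and Strack [6], whose stopping times come from a random differential equation. It treats four types of interval separately and prolongs the stopping times at accessible endpoints. It then proves uniform integrability of the time steps and a weak law of large numbers for uncorrelated arrays. Finally, it localises, with cases according to boundary behaviour.

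The later papers [2, 3, 4] treat coin-tossing increments $X=\pm1$. The most general limit theorem among them, in [3], allows an arbitrary speed measure and approximate scale factors. Its proof uses exit times, again prolonged at the boundary, and estimates of their higher moments. Walks on a fixed grid with varying time steps are treated in [5]. None of these results contains Theorem A, and I know no other proof of it.

### What is new

The main contribution is a simpler proof. It naturally yields the following statement.

**Theorem 1.** *Assume (F) and the Lindeberg condition*

**(L)** *for every compact $K\subset I$ and every $\varepsilon>0$,*
$$\sup_{y\in K}\;N\,E\big[q(y,y+a_N(y)X);\ a_N(y)|X|>\varepsilon\big]\longrightarrow0 .$$

*Then $Z^N\Rightarrow M$.*

**Theorem 2.** *Assume (F). Then (L) holds, and hence $Z^N\Rightarrow M$, in each of the following cases.*

* **(a)** *$X$ is bounded.*
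* **(b)** *$\eta$ is locally bounded on $I$ and $EX^2<\infty$. Moreover, $q(m,x)=O(x^2)$ as $x\to+\infty$ if $X$ is unbounded above, and as $x\to-\infty$ if $X$ is unbounded below.*
* **(c)** *$X$ is Gaussian.*

Case (b) contains all of Theorem A. Cases (a) and (c) need no local bounds on $\eta$ or $1/\eta$. To my knowledge they are new, apart from the coin-tossing case of (a). The lack of such a general theorem for Gaussian increments is pointed out in the introduction of [4].

Three observations shorten the proof.

* With randomised exit times, the only estimate needed for a time step $\rho$ is $E[e^{-\rho}-1+\rho]=o(1/N)$. It comes from one use of the Markov property.
* Multiplying the resulting bounds on $Ee^{-\rho}$ gives the law of large numbers directly.
* The embedding times need to be controlled only before $\zeta$, because they increase and $M$ is constant afterwards. This removes all boundary cases.

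The embedding strategy is Skorokhod's [11], and its use for these walks is from [1]. The device of replacing time steps by $1/N$ outside a compact set is also from [1]. The randomised two-point embedding is classical (see [10]), and exit times of $M$ are used for coin tossing in [3]. Inequality (4) below is a truncated form of the Kac–Khasminskii bound $E_yH^2\le2E_yH\,\sup_xE_xH$ (see [8]).

The embedding is only a tool here. We do not reprove the non-randomised embedding results of [1], which Theorem A does not require.

## 2. Proof of Theorem 1

Throughout, $K$ is a compact subset of $I$, and $\delta>0$ is so small that the closed $\delta$-neighbourhood $K_\delta$ of $K$ lies in $I$. Put
$$\varphi(s)=e^{-s}-1+s,\qquad s\in\mathbb R.$$
This function is convex and nonnegative, and it vanishes only at $0$.

### Step 1. The scale factor

**Lemma 3.** *Under (F), $\sup_K a_N\to0$. For all large $N$, we have $G_y(a_N(y))=1/N$ for every $y\in K$.*

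*Proof.* Choose $\lambda\in(0,1)$ so small that $y'=(y-\lambda y_0)/(1-\lambda)$ lies in $I$ for all $y\in K$. Put $b=\lambda c$. Then $y+bX=(1-\lambda)y'+\lambda(y_0+cX)$, so (2) and convexity give
$$\sup_{y\in K}G_y(b)\le\sup_{y\in K}q(y_0,y')+G_{y_0}(c)+C_{K,y_0}\,b\,E|X|<\infty. \tag{3}$$
By dominated convergence, $G_y$ is continuous on $[0,b]$ for each $y\in K$.

Fix $a\in(0,b]$. The function $y\mapsto G_y(a)$ is positive and, by Fatou's lemma, lower semicontinuous. It therefore has a positive lower bound on $K$. Once $1/N$ is below this bound, every $y\in K$ satisfies $a_N(y)\le a$, and continuity gives $G_y(a_N(y))=1/N$. ∎

### Step 2. Exit from an interval

**Lemma 4.** *Let $\alpha<y<\beta$ be points of $S$, and let $H$ be the exit time of $M$ from $(\alpha,\beta)$. Then*
$$E_yH=E_y\,q(y,M_H)<\infty,\qquad E_yM_H=y.$$
*If $y\in K$, then, with a constant $C$ depending only on $K$ and $\eta$,*
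$$E_y\varphi(H)\le E_yH\cdot\big(1\wedge C(\beta-\alpha)\big). \tag{4}$$

*Proof.* By Itô's formula, $M_t$ and $q(y,M_t)-t$ are local martingales before $\zeta$. Let $H_n$ be the minimum of $n$ and the exit time from $(\alpha+1/n,\beta-1/n)$. Optional stopping gives $E_yH_n=E_yq(y,M_{H_n})$ and $E_yM_{H_n}=y$. Since $H_n\uparrow H$ and $q(y,\cdot)$ is bounded and continuous on $[\alpha,\beta]$, the two identities follow.

Next, $\varphi(H)=\int_0^H\varphi'(H-t)\,dt$, and $0\le\varphi'(s)\le1\wedge s$ for $s\ge0$. The Markov property at time $t$ gives
$$E_y\varphi(H)=\int_0^\infty E_y\big[1_{\{t<H\}}E_{M_t}\varphi'(H)\big]\,dt\le E_yH\cdot\Big(1\wedge\sup_{\alpha<x<\beta}E_xH\Big).$$
Take $C=\max\{1/\delta,\int_{K_\delta}2\eta^{-2}\}$. If $\beta-\alpha>\delta$, then $C(\beta-\alpha)>1$ and (4) follows. Otherwise $[\alpha,\beta]\subset K_\delta$, and (1) gives $E_xH=E_xq(x,M_H)\le C(\beta-\alpha)$ for all $x\in(\alpha,\beta)$. ∎

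### Step 3. One step of the walk

Let $\gamma=EX^+=EX^->0$, and define probability measures $\nu_\pm(dx)=\gamma^{-1}x^\pm\mu(dx)$. Given $X$, draw $X'$ from $\nu_+$ if $X<0$ and from $\nu_-$ if $X>0$. Put $X'=0$ if $X=0$. Let $U=X\wedge X'$ and $V=X\vee X'$. For $u<0<v$,
$$
\begin{aligned}
P(U\in du,\,V\in dv,\,X=U)&=\gamma^{-1}\,v\,\mu(du)\mu(dv),\\
P(U\in du,\,V\in dv,\,X=V)&=\gamma^{-1}|u|\,\mu(du)\mu(dv).
\end{aligned}
$$
Thus, given $(U,V)$, the variable $X$ has the unique mean-zero law on $\{U,V\}$.

Start $M$ at $y\in S$, independently of $(X,X')$, and write $a=a_N(y)$. Let $\rho$ be the exit time of $M$ from $(y+aU,\,y+aV)$. If this interval is empty, then $\rho=0$.

**Lemma 5.** *Under $P_y$, the variable $M_\rho$ has the law of $y+a_N(y)X$. For all large $N$, we have $E_y\rho=1/N$ for every $y\in K$. Moreover,*
$$\kappa_N:=\sup_{y\in K}N\,E_y\varphi(\rho)\longrightarrow0 .$$

*Proof.* If $y\notin I$, then $a=0$ and the first claim is trivial. Let $y\in I$ and $\xi=q(y,y+aX)$, so that $E\xi=G_y(a)\le1/N$. Then $y+aX\in S$ almost surely. Since $\nu_\pm\ll\mu$, also $y+aX'\in S$ almost surely.

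We may therefore apply Lemma 4 conditionally on $(U,V)$. It shows that $M_\rho$ and $y+aX$ have the same conditional law, and that
$$E_y[\rho\mid U,V]=E[\xi\mid U,V].$$
Together with Lemma 3, this proves the first two claims.

Since $V-U=|X|+|X'|$, inequality (4) gives, for $y\in K$ and $\varepsilon>0$,
$$
\begin{aligned}
N E_y\varphi(\rho)&\le NE\big[\xi\,(1\wedge Ca|X|)\big]+NE\big[\xi\,(1\wedge Ca|X'|)\big]\\
&\le C\varepsilon+NE\big[\xi;\,a|X|>\varepsilon\big]+\int(1\wedge Ca|x|)\,(\nu_++\nu_-)(dx).
\end{aligned}
$$
Here we used $NE\xi\le1$ and, for the last term, conditioned on $X$. The middle term tends to $0$ uniformly on $K$ by (L). So does the last term, by dominated convergence and $\sup_Ka_N\to0$. Since $\varepsilon$ is arbitrary, $\kappa_N\to0$. ∎

### Step 4. The clock

Start $M$ at $m$. Let $(U_k,V_k)_{k\ge1}$ be independent copies of $(U,V)$, independent of $M$. Suppressing the dependence on $N$, set $\tau_0=0$ and
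$$\tau_{k+1}=\inf\big\{t\ge\tau_k:\ M_t-M_{\tau_k}\notin\big(a_N(M_{\tau_k})U_{k+1},\ a_N(M_{\tau_k})V_{k+1}\big)\big\}.$$
Let $\mathcal G_k$ be generated by the variables $\tau_j,M_{\tau_j},U_j,V_j$ with $j\le k$.

For fixed values of the first $k$ pairs, $\tau_k$ is a stopping time of $M$. By the strong Markov property, the law of $(\tau_{k+1}-\tau_k,\,M_{\tau_{k+1}})$ given $\mathcal G_k$ is that of $(\rho,M_\rho)$ under $P_y$, with $y=M_{\tau_k}$. By Lemma 5 and induction, all $\tau_k$ are finite and $(M_{\tau_k})_k$ has the law of $(Y^N_k)_k$. We may therefore take $Y^N_k=M_{\tau_k}$.

We claim that, for every $t\ge0$,
$$(\tau_{\lfloor Nt\rfloor}-t)\,1_{\{t<\zeta\}}\longrightarrow0\quad\text{in probability.} \tag{5}$$

Fix $K$, let $N$ be large, and put $n=\lfloor Nt\rfloor$. Define $\sigma_k=\Delta_0+\dots+\Delta_{k-1}$, where
$$\Delta_k=\begin{cases}\tau_{k+1}-\tau_k&\text{if }M_{\tau_k}\in K,\\ 1/N&\text{otherwise.}\end{cases}$$
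For $y\in K$, Lemma 5 gives $E_ye^{-\rho}=1-1/N+E_y\varphi(\rho)\le e^{-(1-\kappa_N)/N}$. Hence, whether or not $M_{\tau_k}\in K$,
$$E[\Delta_k\mid\mathcal G_k]=1/N,\qquad E[e^{-\Delta_k}\mid\mathcal G_k]\le e^{-(1-\kappa_N)/N}.$$
Successive conditioning gives $E\sigma_n=n/N$ and $Ee^{-\sigma_n}\le e^{-(1-\kappa_N)n/N}$. Therefore
$$E\,\varphi(\sigma_n-n/N)=e^{n/N}Ee^{-\sigma_n}-1\le e^{t\kappa_N}-1\longrightarrow0 .$$
By Markov's inequality, $\sigma_n\to t$ in probability.

Now let $T>t$ and $A=\{M_s\in K\text{ for all }s\le T\}$. On $A\cap\{\sigma_n\le T\}$ we have $\tau_k=\sigma_k$ for all $k\le n$. Indeed, if $\tau_k=\sigma_k\le T$, then $M_{\tau_k}\in K$, and so $\tau_{k+1}=\sigma_{k+1}$. Thus $(\tau_n-t)1_A\to0$ in probability. As $K\uparrow I$ through compact intervals and $T\downarrow t$, the events $A$ increase to $\{t<\zeta\}$. This proves (5).

### Step 5. The paths

By (5), every subsequence has a further subsequence along which, almost surely, $\tau_{\lfloor Nt\rfloor}\to t$ for all rational $t\in[0,\zeta)$. Fix such a subsequence and such an outcome, and put
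$$\theta_N(t)=\tau_{\lfloor Nt\rfloor}\wedge\zeta .$$
These functions are nondecreasing and bounded by $\zeta$, so $\theta_N(t)\to t\wedge\zeta$ for *every* $t\ge0$. The convergence is locally uniform, because the functions are monotone and the limit is continuous.

Since $M_s=M_{s\wedge\zeta}$, the value $Z^N_t$ lies between $M_{\theta_N(t)}$ and $M_{\theta_N(t+1/N)}$. By continuity of $M$, both converge locally uniformly to $M_{t\wedge\zeta}=M_t$.

The original subsequence was arbitrary. Hence $Z^N\to M$ in probability in $C[0,\infty)$, and therefore in law. ∎

## 3. Checking the Lindeberg condition

Fix $K$ and $\varepsilon$. Write $a=a_N(y)$ and $\bar a_N=\sup_Ka_N$. By Lemma 3, $\bar a_N\to0$.

**Proof of Theorem 2(a).** For large $N$, the event $\{\bar a_N|X|>\varepsilon\}$ has probability zero. ∎

**Proof of Theorem 2(b).** Choose $R$ with $E[X^2;|X|\le R]>0$. Once $\bar a_NR\le\delta$, formula (1) gives, for $y\in K$,
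$$\frac1N\ge G_y(a)\ge\frac{a^2\,E[X^2;|X|\le R]}{\sup_{K_\delta}\eta^2}.$$
So $Na^2\le C_1$, uniformly in $y\in K$ and large $N$.

For large $N$, the event $a|X|>\varepsilon$ can occur only on a side of $0$ on which $X$ is unbounded. For $w$ on such a side with $|w|>\varepsilon$, the growth assumption and (2) give $q(y,y+w)\le C_2w^2$ for all $y\in K$. The supremum in (L) is therefore at most
$$C_1C_2\,E\big[X^2;\ \bar a_N|X|>\varepsilon\big]\longrightarrow0. \qquad ∎$$

**Proof of Theorem A.** The standing hypotheses (A1)–(A3) of [1] require $X$ to be bounded on each side on which $I$ is bounded. They also require, for some $y$ and all $a$, that $q(y,y+aX)$ be integrable on the remaining sides. Taking $a$ small gives (F). By (3), $G_m(b)<\infty$ for some $b>0$.

In all three cases of Theorem A, $\eta$ is locally bounded on $I$. Suppose that $X$ is unbounded above. Then $G_m(b)<\infty$ forces $r=\infty$, and the hypotheses make $\eta$ and $1/\eta$ bounded on $(m,\infty)$. So for $w>0$, the quantity $q(m,m+w)$ lies between two positive constant multiples of $w^2$. The upper bound is the growth condition in (b). The lower bound, together with $G_m(b)<\infty$, gives $E(X^+)^2<\infty$.

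The same argument applies if $X$ is unbounded below. Hence $EX^2<\infty$ and Theorem 2(b) applies. ∎

## 4. Two complements

Neither result in this section is needed for Theorem A.

**Proof of Theorem 2(c).** Rescaling $X$ does not change the walk, so let $X$ be standard normal. Take $b$ as in (3). For large $N$ and $y\in K$, the number $a=a_N(y)$ satisfies $0<a\le b$ and $NG_y(a)=1$. The expression in (L) then equals
$$\frac{\int_{|w|>\varepsilon}q(y,y+w)\,e^{-w^2/(2a^2)}\,dw}{\int_{\mathbb R}q(y,y+w)\,e^{-w^2/(2a^2)}\,dw}.$$

For $|w|>\varepsilon$ we have $e^{-w^2/(2a^2)}\le e^{-\varepsilon^2/(2a^2)}e^{(\varepsilon^2-w^2)/(2b^2)}$. By (3), the numerator is therefore $O(e^{-\varepsilon^2/(2a^2)})$, uniformly on $K$. The denominator is at least
$$e^{-\varepsilon^2/(8a^2)}\int_{|w|\le\varepsilon/2}q(y,y+w)\,dw .$$
This last integral is positive and lower semicontinuous in $y$, hence bounded away from zero on $K$. So the ratio is $O(e^{-3\varepsilon^2/(8\bar a_N^2)})$, which tends to $0$. ∎

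**Condition (L) cannot simply be dropped.** Let $\eta(x)=x$ on $I=(0,\infty)$. Let $X\ge-1$ be centred, with $P(X>x)\sim x^{-p}$ for some $p\in(1,2)$. Then
$$q(y,y(1+u))=2\big(u-\log(1+u)\big).$$
So (F) holds, and $a_N(y)=c_Ny$ with $c_N\to0$. For $u\ge-1/2$ we have $u-\log(1+u)\le u^2\wedge|u|$. Lemma 3 therefore gives, for large $N$,
$$1/N\le2E\big[(c_NX)^2\wedge c_N|X|\big]=O(c_N^p).$$
Hence $\liminf_N NP(c_NX>1)>0$. With probability bounded away from zero, one of the first $N$ steps more than doubles the position of the walk. This rules out convergence to the continuous, strictly positive process $M$.
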